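\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\def\bar#1{{\overline{#1}}}

\begin{document}

\title[Kunz posets are orbits]{Faces of the group cone:\ \\ Kunz posets are orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The group cone of a finite abelian group $G$ underlies two families of polyhedra that parametrize numerical semigroups.  Kaplan and O'Neill proved that each of its faces is determined by a subgroup $H \subset G$ together with a partial order on $G/H$.  In this paper, we give a simpler proof of their theorem.  We let $G$ act linearly on the ambient space of the cone, and show that the subgroup of a face is the stabilizer of any relative interior point, while the poset is the orbit of that point, ordered by comparing coordinates.  Consequently, no subgroup axiom, poset axiom, or independence of coset representatives has to be checked.
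\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S \subset \ZZ_{\ge 0}$ that omits only finitely many positive integers.  Given a positive $m \in S$, the least elements of $S$ in the $m$ residue classes modulo $m$ form the \emph{Ap\'ery set} of $S$.  This set is ordered by divisibility, with $s$ preceding $t$ when $t - s \in S$, and replacing each element by its residue produces a poset on $\ZZ_m$, the \emph{Kunz poset} of $S$.

We first recall how such posets came to index the faces of a polyhedral cone, and then describe a shorter route to that result.

\subsection{Faces containing numerical semigroups}
Kunz~\cite{kunz} used Ap\'ery sets to identify the numerical semigroups whose least positive element is $m$ with integer points of a polyhedron $P_m$.  Bruns, Garc\'ia-S\'anchez, O'Neill, and Wilburne determined when two of these points share a face.

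\begin{thm}[{\cite[Theorem~3.10]{wilfmultiplicity}}]\label{t:bgow}
Two numerical semigroups with least positive element $m$ have the same Kunz poset exactly when they lie in the relative interior of a common face of $P_m$.
\end{thm}

Some faces of $P_m$ contain no semigroups, and \cite[Problem~3.14]{wilfmultiplicity} asks for a description that covers these faces as well.

\subsection{Faces of the group cone}
Kaplan and O'Neill~\cite{kunzfaces1} supplied one.  They attach to each finite abelian group $G$ a cone $\mathcal C(G)$ (Definition~\ref{d:groupcone}), which for cyclic $G$ governs both $P_m$ and the oversemigroup cone of Hellus and Waldi~\cite{helluswaldi}.  Their main theorem, \cite[Theorem~3.4]{kunzfaces1}, states that a face of $\mathcal C(G)$ is determined by a subgroup $H \subset G$ and a so-called Kunz-balanced poset on $G/H$.

Their proof reads off a set $H$ and a relation $\preceq$ from the equations of the face, and then carries out four separate arguments with the inequalities of the cone:
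\begin{enumerate}[(i)]
\item
$H$ is closed under addition;

\item
coordinates are constant on cosets of $H$ (by a cyclic chain of $|H|$ inequalities), so that $\preceq$ is well defined on $G/H$;

\item
$\preceq$ is antisymmetric; and

\item
$\preceq$ is transitive.
\end{enumerate}
We know of no other proof that treats every face.  The sequels \cite{kunzfaces2,kunzfaces4,kunzfaces3} quote the theorem, and its reformulation in terms of nilsemigroups \cite[Theorem~3.3]{kunzfaces3} is deduced from it.

\subsection{From faces to orbits}
The purpose of this paper is to show that none of (i)--(iv) needs an argument.  Let $G$ act on vectors $x = (x_g)_{g \in G}$ with $x_0 = 0$ by
\[
(a \cdot x)_g = x_{a+g} - x_a,
\]
and take $x$ in the relative interior of a face.

\begin{itemize}
\item
Evaluating one sum shows that $H$ is the stabilizer of $x$.  Thus $H$ is a subgroup, and $G/H$ is identified with the orbit of $x$.

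\item
The orbit, like any set of real vectors, is partially ordered by $\ge$.  Evaluating one maximum shows that this order records the equations of the face.
\end{itemize}

Besides proving the theorem, this realizes the poset of each face as a concrete set of vectors, a description we have not found in the literature.  The ingredients do have precedents.  For the nonsymmetric distance $d(u,v) = x_{v-u}$ on $G$, we have $(a \cdot x)_g = d(-g,a) - d(0,a)$, which is the normalized distance function used by Gromov to define horofunctions~\cite{gromov} (see~\cite{walsh} for the nonsymmetric case).  That such functions decrease along geodesics goes back to Busemann, and our maximum is the one behind the Fr\'echet--Kuratowski embedding and its nonsymmetric version due to Lawvere~\cite{lawvere}.  Closer to the present setting, ideals of numerical semigroups are handled coordinatewise through their Ap\'ery sets in \cite[Section~4]{idealclass}, and the subgroup $H$ occurs, in other language, in Tonini's work on abelian covers~\cite{tonini}.

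Section~\ref{sec:background} fixes our conventions for cones.  The theorem of Kaplan and O'Neill is stated and proved in Section~\ref{sec:groupcone} (Theorem~\ref{t:main}), without appeal to any of the results above.  In Section~\ref{sec:semigroups}, which is not needed for that proof, we interpret the orbit of a point that comes from a numerical semigroup.

\section{Background}
\label{sec:background}

Let $\ell_1, \ldots, \ell_r$ be linear forms on a finite-dimensional real vector space, and let $C$ be the cone defined by $\ell_1 \ge 0, \ldots, \ell_r \ge 0$.  A \emph{face} of $C$ is a subset obtained by requiring equality in some of these inequalities, and a \emph{facet} is a face of dimension $\dim C - 1$.  The faces do not depend on the chosen list of inequalities, and they are exactly the intersections of facets, with $C$ as the empty intersection; see \cite[Chapter~8]{schrijver}.  A \emph{facet equation} for a face $F$ is an equation $\ell_i = 0$ that cuts out a facet containing $F$.

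Directly from the definition, a face $F$ is determined by the set of those $\ell_i$ that vanish on all of $F$.  A point of $F$ at which no other $\ell_i$ vanishes lies in the \emph{relative interior} of~$F$.  Such a point always exists: for each of the other $\ell_i$, choose a point of $F$ where it is positive, and add up the chosen points.

For real vectors $x$ and $y$, we write $x \ge y$ if every coordinate of $x - y$ is nonnegative.

\section{The group cone and its faces}
\label{sec:groupcone}

Throughout this section, $G$ is a finite abelian group and
\[
V = \{x \in \RR^G : x_0 = 0\}.
\]
When a subgroup $H$ is understood, $\bar a$ denotes the coset $a + H$.

\begin{defn}\label{d:groupcone}
The \emph{group cone} $\mathcal C(G) \subset V$ is defined by the inequalities
\begin{equation}\label{eq:cone}
x_a \ge 0 \qquad \text{and} \qquad x_a + x_b \ge x_{a+b} \qquad \text{for all } a, b \in G.
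\end{equation}
\end{defn}

In~\cite{kunzfaces1}, the coordinate $x_0$ is left out, along with every inequality that mentions it.  The cone is the same, since those inequalities are trivial or read $x_a + x_{-a} \ge 0$.  The next lemma serves only to translate between equations that hold on a face and facet equations; its test point is taken from \cite[Lemma~3.2]{kunzfaces1}.

\begin{lemma}\label{l:facets}
If $a$, $b$, and $a+b$ are nonzero, then $x_a + x_b = x_{a+b}$ cuts out a facet of~$\mathcal C(G)$.
\end{lemma}

\begin{proof}
Let $y \in V$ have $y_a = y_b = 2$, $y_{a+b} = 4$, and $y_g = 3$ for all other $g \ne 0$.  For nonzero $c$ and $d$ we have $y_c + y_d \ge 4 \ge y_{c+d}$, with equality throughout exactly when $\{c,d\} = \{a,b\}$.  Near $y$, the cone therefore coincides with the half-space $x_a + x_b \ge x_{a+b}$, whose boundary contains $y$.
\end{proof}

\begin{defn}[{\cite[Definition~3.3]{kunzfaces1}}]\label{d:balanced}
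A partial order $\preceq$ on an abelian group is \emph{Kunz-balanced} if $b \preceq a + b$ whenever $a \preceq a + b$.
\end{defn}

\begin{defn}\label{d:action}
For $a \in G$ and $x \in V$, define $a \cdot x \in V$ by
\[
(a \cdot x)_g = x_{a+g} - x_a.
\]
This is an action of $G$ on $V$, as $0 \cdot x = x$ and $(a \cdot (b \cdot x))_g = x_{a+b+g} - x_{a+b}$.
\end{defn}

Parts~(a)--(c) below constitute \cite[Theorem~3.4]{kunzfaces1}.

\begin{thm}\label{t:main}
Fix a face $F$ of $\mathcal C(G)$.
\begin{enumerate}[(a)]
\item
The set $H = \{h \in G : x_h = 0 \text{ for all } x \in F\}$ is a subgroup of $G$.

\item
There is a Kunz-balanced partial order $\preceq$ on $G/H$, with least element $\bar 0$, such that for all $a, b \in G$,
\[
\bar a \preceq \bar a + \bar b
\qquad \text{if and only if} \qquad
x_a + x_b = x_{a+b} \text{ for all } x \in F.
\]
When $a$, $b$, and $a+b$ are nonzero, this occurs exactly when $x_a + x_b = x_{a+b}$ is a facet equation for $F$.

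\item
The map $F \mapsto (H, \preceq)$ is injective.
\end{enumerate}
Moreover, if $x$ lies in the relative interior of $F$, then $H$ is the stabilizer of $x$, and $\bar a \mapsto a \cdot x$ is an isomorphism from $(G/H, \preceq)$ to the orbit $(G \cdot x, \ge)$.
\end{thm}

\begin{proof}
Fix $x$ in the relative interior of $F$, so that an inequality in~\eqref{eq:cone} is an equality on $F$ if and only if it is an equality at $x$.

For $h \in G$, the coordinates $x_h + x_g - x_{h+g}$ of $x - h \cdot x$ are nonnegative, and their sum over $g \in G$ is $|G| \, x_h$.  Hence $h \cdot x = x$ if and only if $x_h = 0$, that is, $H$ is the stabilizer of~$x$.  This proves~(a), and makes $\bar a \mapsto a \cdot x$ a bijection $G/H \to G \cdot x$.  Let $\preceq$ be the partial order on $G/H$ that corresponds to $\ge$ under this bijection.

By definition, $\bar a \preceq \bar a + \bar b$ means $x_{a+g} - x_a \ge x_{a+b+g} - x_{a+b}$ for all $g$, or
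\[
x_{a+b} - x_a \ \ge \ \max_{g \in G} \, (x_{a+b+g} - x_{a+g}).
\]
The maximum equals $x_b$, since no term exceeds $x_b$ by~\eqref{eq:cone} and the term with $g = -a$ is~$x_b$.  So $\bar a \preceq \bar a + \bar b$ if and only if $x_{a+b} \ge x_a + x_b$, which by~\eqref{eq:cone} means $x_{a+b} = x_a + x_b$.  This equation is symmetric in $a$ and $b$ and holds when $a = 0$, so $\preceq$ is Kunz-balanced with least element $\bar 0$.  With Lemma~\ref{l:facets}, this proves~(b).

Finally, $(H, \preceq)$ records which inequalities in~\eqref{eq:cone} are equalities on $F$, and thus determines $F$.
\end{proof}

Following~\cite{kunzfaces1}, $H$ and $\preceq$ are called the \emph{Kunz subgroup} and \emph{Kunz poset} of $F$.

\begin{example}\label{e:z4}
Let $G = \ZZ_4$, and write points of $V$ as $(x_1, x_2, x_3)$.  Figure~\ref{f:z4} shows the orbits of three points of $\mathcal C(\ZZ_4)$.  The orbit of $(1,2,3)$ is a chain.  In the orbit of $x = (1,2,1)$, the vectors $1 \cdot x$ and $3 \cdot x$ are incomparable and both dominate $2 \cdot x$, matching the facet equations $2x_1 = x_2$ and $2x_3 = x_2$.  The point $(1,0,1)$ is fixed by $2 \in \ZZ_4$, so its orbit has only two elements, one for each coset of $H = \{0,2\}$.
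\end{example}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[every node/.style={font=\small}, yscale=1.1]
\node (a0) at (0,0) {$\bar 0\colon (1,2,3)$};
\node (a1) at (0,1) {$\bar 1\colon (1,2,-1)$};
\node (a2) at (0,2) {$\bar 2\colon (1,-2,-1)$};
\node (a3) at (0,3) {$\bar 3\colon (-3,-2,-1)$};
\draw (a0) -- (a1) -- (a2) -- (a3);

\node (b0) at (4.7,0) {$\bar 0\colon (1,2,1)$};
\node (b1) at (3.4,1) {$\bar 1\colon (1,0,-1)$};
\node (b3) at (6.0,1) {$\bar 3\colon (-1,0,1)$};
\node (b2) at (4.7,2) {$\bar 2\colon (-1,-2,-1)$};
\draw (b0) -- (b1) -- (b2) -- (b3) -- (b0);

\node (c0) at (9.3,0) {$\bar 0\colon (1,0,1)$};
\node (c1) at (9.3,1) {$\bar 1\colon (-1,0,-1)$};
\draw (c0) -- (c1);
\end{tikzpicture}
\end{center}
\caption{The Kunz posets in Example~\ref{e:z4}, with each coset $\bar a$ accompanied by the vector $a \cdot x$.}
\label{f:z4}
\end{figure}

\begin{remark}\label{r:cone}
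The action describes the cone as well as its faces:
\[
\mathcal C(G) = \{x \in V : x \ge a \cdot x \text{ for all } a \in G\}.
\]
Indeed, the condition on the right restates the second family of inequalities in~\eqref{eq:cone}, and summing the coordinates of $x - a \cdot x$ yields the first.  In words, the group cone consists of the vectors that dominate their own orbits.
\end{remark}

\begin{remark}\label{r:nonabelian}
Commutativity matters only for the Kunz-balanced property.  For an arbitrary finite group $G$, consider the cone of nonnegative vectors with $x_1 = 0$ and $x_a + x_b \ge x_{ab}$, and the left action $(a \cdot x)_g = x_{ga} - x_a$.  On this cone,
\[
\sum_{g \in G} (x_g + x_h - x_{gh}) = |G| \, x_h
\qquad \text{and} \qquad
\max_{g \in G} \, (x_{gab} - x_{ga}) = x_b.
\]
The same proof then shows that a face $F$ is determined by the subgroup $H$ indexing its vanishing coordinates and a partial order on the left cosets of $H$, in which $aH \preceq abH$ exactly when $x_a + x_b = x_{ab}$ on $F$.
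\end{remark}

\section{Orbits of numerical semigroups}
\label{sec:semigroups}

In \cite[Sections~4 and~5]{kunzfaces1}, a numerical semigroup containing $m$ is located in $\mathcal C(\ZZ_m)$ by listing its Ap\'ery set.  The residues are taken in the order $0, 1, 2, \ldots$ for the Kunz polyhedron, and in the order $0, q, 2q, \ldots$ for the oversemigroups of the semigroup generated by $m$ and $q$.  In each case, the poset of the resulting face is shown there to be the divisibility poset of the Ap\'ery set.  We recover both facts at once by identifying the orbit with a family of translates of the semigroup, ordered by inclusion.

\begin{cor}\label{c:semigroups}
Fix a numerical semigroup $S$, a positive $m \in S$, and an integer $q$ coprime to $m$.  For $i \in \ZZ_m$, let $x_i$ be the least element of $S$ congruent to $qi$ modulo~$m$.  Then $x \in \mathcal C(\ZZ_m)$, the face with $x$ in its relative interior has trivial Kunz subgroup, and its Kunz poset has $i \preceq j$ if and only if $x_j - x_i \in S$.
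\end{cor}

\begin{proof}
Since $x_i + x_j$ is an element of $S$ congruent to $q(i+j)$, we have $x \in \mathcal C(\ZZ_m)$, and $x_i = 0$ only for $i = 0$.  The translate $S - x_i = \{s - x_i : s \in S\}$ is closed under adding~$m$, and its least element congruent to $qg$ is $x_{i+g} - x_i = (i \cdot x)_g$.  Therefore
\[
i \cdot x \ge j \cdot x
\quad \Longleftrightarrow \quad
S - x_i \subseteq S - x_j
\quad \Longleftrightarrow \quad
x_j - x_i \in S,
\]
and Theorem~\ref{t:main} completes the proof.
\end{proof}

\end{document}
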